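\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\C}{\mathfrak{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title{On connected components of $\omega$-categorical rings and groups with NIP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Krupi\'nski's theorem that an $\omega$-categorical ring with NIP has a nilpotent ideal of finite index. It uses only the Ryll-Nardzewski theorem and the Baldwin--Saxl condition. Neither the structure theory of semisimple rings nor Cherlin's theorem on nil rings is needed. We also give a short proof of the companion theorem for groups with fsg.
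\end{abstract}

\section{Introduction}

A structure in a countable language is $\omega$-categorical when any two countable models of its theory are isomorphic. For groups and rings, $\omega$-categoricity together with model-theoretic tameness often forces nilpotency up to finite index. In the stable case this is due to Baldwin and Rose \cite{BR} for rings, and to Felgner \cite{Fe} and Baur, Cherlin and Macintyre \cite{BCM} for groups. Our subject is the following theorem of Krupi\'nski \cite{Kr}.

\begin{maintheorem}\label{A}
A ring which is $\omega$-categorical and has NIP contains a nilpotent ideal of finite index.
\end{maintheorem}

The proof in \cite{Kr} has two parts. The Jacobson radical $J(R)$ is nil by \cite{BR}, and hence nilpotent by a difficult theorem of Cherlin \cite{Ch}. The quotient $R/J(R)$ is a subdirect product of matrix rings over finite fields, again by \cite{BR}, and a combinatorial analysis of the coordinates shows that it is finite. The extension to NTP$_2$ by Dobrowolski and Wagner \cite[Theorem 8.3]{DW} follows the same plan.

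There are two recent alternatives for the first part. D'Elb\'ee, Davoust and Tindzogho Ntsiri \cite{DDT} prove that NIP nil rings of bounded nilexponent are nilpotent, using second order elements, a lemma of Cherlin and a Ramsey argument. D'Elb\'ee and Traustason \cite{DT} reduce Cherlin's theorem to its commutative case by means of central polynomials.

Here we replace both parts, and show directly that the connected component $R^0$ of the additive group is nilpotent. There are two ideas. First, if $e$ were a primitive idempotent in $R^0$, then for a suitable $n$ the polynomial $(exe)^n$ would take exactly two values on $R^0$, which connectedness forbids. So $R^0$ is nil. Second, NIP lets us change the factors of a non-zero product, one at a time, until only boundedly many different factors remain. So nilpotency follows from uniform local finiteness.

We also reprove the other theorem of \cite{Kr}.

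\begin{maintheorem}\label{B}
A group which is $\omega$-categorical and has NIP and fsg contains a nilpotent normal subgroup of finite index.
\end{maintheorem}

The original argument obtains solvability from Wilson's description of characteristically simple $\omega$-categorical groups \cite{Wi,Ap} and an induction involving generically stable types. It then passes to nilpotency using either Theorem \ref{A} and \cite[Theorem 3.15]{Kr1}, or \cite{AM}. (See \cite{DK} for an extension to generically stable groups.) We use none of these steps. Instead, we find a small conjugacy class in every finite subgroup and apply compactness. Besides textbook finite group theory, this needs the fact that finite simple groups are $2$-generated. That fact depends on the classification of finite simple groups, as does, to our knowledge, Wilson's theorem.

Several ingredients come from earlier work. The Baldwin--Saxl condition is applied to ideals and centralizers in \cite{Kr}, and to annihilators in \cite{DDT}. Taking differences of polynomials is the usual linearization process, and our final pigeonhole argument for rings is the classical proof that a finite nil semigroup is nilpotent. Coprime actions on elementary abelian groups are used in this area in \cite{BCM,Ma}.

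\section{Preliminaries}

Rings are associative, possibly non-commutative and possibly without $1$. A ring is nilpotent if, for some $m$, all products of $m$ of its elements vanish. Idempotents $e$ and $f$ are orthogonal if $ef=fe=0$.

Throughout, $\C$ is a monster model of an $\omega$-categorical theory with NIP, and ``definable'' means definable in $\C^{eq}$ with parameters. NIP says that for every formula $\varphi(x,y)$ there is a bound on those $k$ for which one can find $a_w$ ($w\subseteq\{1,\dots,k\}$) and $b_1,\dots,b_k$ with $\models\varphi(a_w,b_j)$ iff $j\notin w$.

We will find $\emptyset$-definable nilpotent ideals and subgroups of finite index, so our conclusions pass from $\C$ to all models of its theory. Naming finitely many parameters preserves the hypotheses, so it is enough to consider $\emptyset$-definable groups and rings.

We use $\omega$-categoricity only through two standard consequences of the Ryll-Nardzewski theorem.

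\begin{fact}\label{RN}
(i) A $\emptyset$-definable set has finitely many $\emptyset$-definable subsets.\\
(ii) In a $\emptyset$-definable group [ring], for each $k$ there is a finite bound on the size of the subgroups [subrings] generated by at most $k$ elements.
\end{fact}

We use NIP only through the Baldwin--Saxl condition \cite{BS}. This and the next fact are well known; we include their proofs for completeness.

\begin{fact}\label{BS}
Consider a family of subgroups of a definable group, all defined by instances of one formula. There is $N\geq 1$ such that every finite subfamily has the same intersection as some $N$ or fewer of its members.
\end{fact}
{\em Proof.} Suppose that no term of $H_1\cap\dots\cap H_k$ can be omitted. Choose $a_i\notin H_i$ lying in all the other $H_j$. Then $\prod_{i\in w}a_i\in H_j$ iff $j\notin w$, so NIP bounds $k$. \hfill $\blacksquare$

\begin{fact}\label{component}
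A $\emptyset$-definable group $G$ has a smallest definable subgroup of finite index, denoted by $G^0$. It is $\emptyset$-definable and normal. For a $\emptyset$-definable ring $R$, the subgroup $R^0:=(R,+)^0$ is an ideal.
\end{fact}
{\em Proof.} Let $G_{\varphi,k}$ be the intersection of all subgroups of index at most $k$ defined by instances of $\varphi$. It is $\emptyset$-definable. With $N$ as in Fact \ref{BS}, every finite subintersection has index at most $k^N$, and hence so does $G_{\varphi,k}$. By Fact \ref{RN}(i), there are finitely many distinct groups $G_{\varphi,k}$. Their intersection is the required $G^0$, and it is normal by uniqueness. Finally, for $r\in R$, the definable subgroup $\{x\in R: rx,xr\in R^0\}$ has finite index, so it contains $R^0$. \hfill $\blacksquare$

\medskip
The rest of this section is needed only for Theorem \ref{B}.

\begin{definition}
A $\emptyset$-definable group $G$ has fsg if, for some small model $M\prec\C$ and some global type $r$ concentrated on $G$, all translates $hr$ ($h\in G$) are finitely satisfiable in $M$.
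\end{definition}

The following is due to Steinberg \cite{St} and Aschbacher and Guralnick \cite{AG}.

\begin{fact}\label{simple}
Every finite simple group can be generated by two elements.
\end{fact}

\section{$\boldsymbol{\omega}$-categorical rings with NIP}

By Fact \ref{component}, the next statement implies Theorem \ref{A}.

\begin{theorem}\label{rings}
For every $\emptyset$-definable ring $R$, the ideal $R^0$ is nilpotent.
\end{theorem}
{\em Proof.} Let $N$ be given by Fact \ref{BS} for the additive subgroups
$$H_{y,z}=\{x\in R: yxz=0\},\qquad y,z\in R.$$
Let $s$ bound the size of the subrings generated by at most $N$ elements, and put $n=s!$. For every $x\in R$ we have $x^i=x^{i+j}$ for some $1\leq i,j\leq s$, so $x^n$ is idempotent.

\medskip\noindent
{\bf Claim 1} Every finite $A\subseteq R$ has a subset $B$ of size at most $N$ such that each $H_{y,z}$ containing $B$ contains $A$.

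\medskip\noindent
{\em Proof of Claim 1.} Take a minimal $B\subseteq A$ such that each $H_{y,z}$ containing $B$ contains $A$. For $b\in B$, minimality gives a member $H_b$ of our family which contains $B\setminus\{b\}$ but not $A$, and hence not $b$. No term of $\bigcap_{b\in B}H_b$ can be omitted, so $|B|\leq N$. \hfill $\square$

\medskip
By a polynomial of degree at most $d$ we mean a finite sum of products, each formed from elements of $R$ and at most $d$ copies of the variable $x$.

\medskip\noindent
{\bf Claim 2} A polynomial $f$ which takes finitely many values on $R^0$ is constant on $R^0$.

\medskip\noindent
{\em Proof of Claim 2.} We use induction on the degree, the case of degree $0$ being trivial. For $a\in R^0$, the polynomial $f(x+a)-f(x)$ has smaller degree and takes finitely many values on $R^0$. So it is constant there, that is,
$$f(x+a)-f(x)=f(a)-f(0)\quad\mbox{for all } x,a\in R^0.$$
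Thus $x\mapsto f(x)-f(0)$ is a definable additive map on $R^0$ with finite image. Its kernel has finite index, so it is all of $R^0$. \hfill $\square$

\medskip\noindent
{\bf Claim 3} $x^n=0$ for all $x\in R^0$.

\medskip\noindent
{\em Proof of Claim 3.} Otherwise $R^0$ contains a non-zero idempotent. If $A$ is a finite set of pairwise orthogonal non-zero idempotents and $a\in A$, then $H_{a,a}$ contains $A\setminus\{a\}$ but not $a$. So $|A|\leq N$ by Claim 1. Choose such a set $A\subseteq R^0$ of maximal size, and take $e\in A$.

The only idempotents in $eRe\subseteq R^0$ are $0$ and $e$: given another one $e'$, we could enlarge $A$ by replacing $e$ with $e'$ and $e-e'$. Hence all values of the polynomial $f(x)=(exe)^n$ lie in $\{0,e\}$. But $f(0)=0$ and $f(e)=e$, contrary to Claim 2. \hfill $\square$

\medskip
Now suppose that $a_0a_1\cdots a_{s+1}\neq 0$ for some $a_i\in R^0$. Let $B$ be given by Claim 1 for $A=\{a_1,\dots,a_s\}$. Whenever $y,z\in R$ and $yaz\neq 0$ for some $a\in A$, there is $b\in B$ with $ybz\neq 0$. So we can replace $a_1,\dots,a_s$, one after another, by elements of $B$, keeping the product non-zero:
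$$a_0b_1\cdots b_sa_{s+1}\neq 0,\qquad b_1,\dots,b_s\in B.$$
The $s$ products $b_1\cdots b_i$ ($1\leq i\leq s$) are non-zero. They lie in the subring generated by $B$, which has at most $s-1$ non-zero elements, so two of them coincide. Thus, for some $i<j$, the elements $u=b_1\cdots b_i\neq 0$ and $v=b_{i+1}\cdots b_j\in R^0$ satisfy $u=uv$. By Claim 3, $u=uv^n=0$, a contradiction. \hfill $\blacksquare$

\medskip
Claim 1 and the replacement of factors use NIP alone, so they also give a short proof of the theorem of \cite{DDT} quoted in the introduction. Indeed, by Levitzki's theorem \cite{Le}, the free $N$-generated ring subject to an identity $x^n=0$ is nilpotent; say all products of length $m$ vanish in it. If an NIP ring satisfies $x^n=0$ and $N$ is chosen as above, then replacing factors shows that all its products of length $m+2$ vanish.

\section{$\boldsymbol{\omega}$-categorical groups with NIP and fsg}

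We begin with a statement about finite subgroups, which does not require fsg.

\begin{proposition}\label{class}
For every $\emptyset$-definable group $G$ there is $c$ such that each non-trivial finite subgroup $F\leq G$ contains an element $g\neq 1$ with at most $c$ conjugates under $F$.
\end{proposition}
{\em Proof.} Let $N$ be given by Fact \ref{BS} for the centralizers of elements of $G$. Let $s$ bound the size of the subgroups generated by at most two elements, and put $c=(s^N)!$.

Take a minimal normal subgroup $V$ of $F$. Whenever $V=V_1\times\dots\times V_k$, we can apply Fact \ref{BS} to the centralizers of the elements of $V_1\cup\dots\cup V_k$. This gives $I\subseteq\{1,\dots,k\}$ such that
\begin{equation*}\tag{$*$}
|I|\leq N\quad\mbox{and}\quad C_F(V)=\bigcap_{i\in I}C_F(V_i).
\end{equation*}

\noindent
{\bf Case 1} $V$ is non-abelian.\\
Then $V$ is a direct product of non-abelian simple groups $V_1,\dots,V_k$. By $(*)$, a factor $V_j$ with $j\notin I$ would be central in $V$. So $k\leq N$, and $|V|\leq s^N$ by Fact \ref{simple}. Any $g\in V\setminus\{1\}$ works.

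\medskip\noindent
{\bf Case 2} $V$ is abelian.\\
Then $V$ is a vector space over $\mathbb{F}_p$ for some prime $p$, and $K=F/C_F(V)$ acts faithfully on it. Let $Q$ be a Sylow $q$-subgroup of $K$, where $q\neq p$, and let $A$ be maximal among the abelian normal subgroups of $Q$.

By Maschke's theorem, $V$ is a direct sum of irreducible $A$-modules $V_i$. By Schur's lemma, the image of $A$ in $\mathrm{GL}(V_i)$ lies in a finite field, so it is cyclic. Its order is therefore at most $s$. By $(*)$, $A$ embeds in a product of at most $N$ of these images, so $|A|\leq s^N$.

A maximal abelian normal subgroup of a finite $q$-group is its own centralizer, so $Q/A$ permutes $A\setminus\{1\}$ faithfully. Hence $|Q|$ divides $|A|\cdot(|A|-1)!=|A|!$, which divides $c$. As this holds for every $q\neq p$, a Sylow $p$-subgroup $P$ of $K$ has index dividing $c$. Being a $p$-group, $P$ fixes some $g\in V\setminus\{1\}$. This element has at most $[K:P]\leq c$ conjugates under $F$. \hfill $\blacksquare$

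\medskip
By Fact \ref{component}, the next statement implies Theorem \ref{B}.

\begin{theorem}\label{groups}
For every $\emptyset$-definable group $G$ with fsg, the subgroup $G^0$ is nilpotent.
\end{theorem}
{\em Proof.} Let $M$ and $r$ witness fsg.

\medskip\noindent
{\bf Claim} If finitely many left cosets of a definable subgroup $H\leq G$ cover $G(M)$, then $H$ has finite index in $G$.

\medskip\noindent
{\em Proof of the Claim.} Let $X$ be the union of these cosets. Since $G\setminus X$ has no point in $M$, every translate $hr$ concentrates on $X$. In particular, $r$ concentrates on a single coset $tH$. For any $h\in G$, the type $hr$ concentrates on both $htH$ and $X$. So $htH$ meets $X$, and hence $ht\in X$. Thus $X=G$. \hfill $\square$

\medskip
The terms of the upper central series of $G^0$ are $\emptyset$-definable and normal in $G$. By Fact \ref{RN}(i), the series reaches a final term $Z$ after finitely many steps. Then $L=G^0/Z$ is a $\emptyset$-definable centerless group, and it suffices to show that it is trivial. Suppose not. Let $c$ be given by Proposition \ref{class} for $L$, and write $h\cdot g$ for the left action of $G$ on $L$ by conjugation.

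By Fact \ref{RN}(ii), the image of any finite set $A\subseteq G^0(M)$ lies in a non-trivial finite subgroup of $L$. So some $g\in L\setminus\{1\}$ satisfies $|A\cdot g|\leq c$. By saturation, there is one $g\in L\setminus\{1\}$ which works for all such $A$, that is, $|G^0(M)\cdot g|\leq c$.

Since $G^0(M)$ has finite index in $G(M)$, the orbit $G(M)\cdot g$ is finite. So the Claim applies to the stabilizer $H$ of $g$ in $G$. Hence $G^0\leq H$, which means that $g$ is central in $L$, a contradiction. \hfill $\blacksquare$

\end{document}
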